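\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,bbm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\avg}[1]{\overline{#1}}
\newcommand{\avgJ}[1]{\langle#1\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\ha}{\hat{\mathbf{a}}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\hE}{\hat{\mathbf{E}}}
\newcommand{\hF}{\hat{\mathbf{F}}}
\newcommand{\hH}{\hat{\mathbf{H}}}
\newcommand{\sft}{\hat{\mathsf{t}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Jg}{J_\text{g}}
\newcommand{\Je}{J_\text{e}}
\newcommand{\Wc}{W^{\text{c}}}
\newcommand{\Uc}{U^{\text{c}}}
\newcommand{\Wd}{W^{\text{d}}}
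\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Long-range speckle correlations of photons scattered by cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light that crosses a cloud of cold atoms with a degenerate ground state leaves which-path information behind. M\"uller, Gr\'emaud, and Miniatura [Phys.\ Rev.\ A \textbf{92}, 013819 (2015)] showed that the speckle correlations due to disjoint paths then decay exponentially with the optical thickness, and asked whether paths with common scatterers behave likewise. We show that they do not. To leading order in the dilute limit, we derive the covariance of the transmission through a slab for any closed dipole transition, detuning, and optical thickness, without the diffusion approximation. In a thick slab of cross section $\cA$, the relative correlations tend to a plateau of order $1/k^2\cA$ that is generated near the two faces. Its height is an integral over the solutions of two half-space transport problems. For normal incidence we prove an explicit positive lower bound, valid for every degenerate transition.
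\end{abstract}

\maketitle

\section{Introduction}

The speckle pattern behind a disordered slab has two kinds of correlations \cite{AM,RMP}. Short-range correlations come from scattering paths that have no scatterer in common, and they give the Rayleigh law. Long-range correlations come from paths that meet inside the sample \cite{Stephen,Feng}. They are weaker, but they survive the sum over outgoing directions. For classical scatterers, they give the total transmission a relative variance $2/3g$, where $g$ is the dimensionless conductance. This variance grows linearly with the optical thickness $x$.

An atom with ground-state angular momentum $\Jg>0$ can record the passage of a photon by a Raman transition between Zeeman sublevels. The consequences for speckle were first considered by Assaf and Akkermans \cite{Assaf} and then debated \cite{Comment}. M\"uller, Gr\'emaud, and Miniatura \cite{MGM} showed that disjoint paths interfere only through Rayleigh transitions. They deduced that the relative correlation $C_{ab,a'b'}$ between transmissions $a\to b$ and $a'\to b'$ is at most unity and falls exponentially with $x$. They excluded paths with common scatterers and left their fate open.

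Existing theories of long-range correlations do not settle this question. The diffusive Langevin approach \cite{Zyuzin,Pnini} shows that these correlations resist a weak dephasing, as observed with moving scatterers \cite{Scheffold}, but it needs a coherence length much larger than the mean free path $l$. For atoms the two lengths are comparable. Agam, Andreev, and Spivak \cite{Agam} went beyond the diffusion approximation, for scalar waves in weak Gaussian disorder. Strong point scatterers, skin layers, and nonuniversal correlations have been studied for scatterers without internal states \cite{RMP,Shapiro}.

Do the correlations vanish exponentially once common scatterers are included? We find that they do not. For a thick slab of cross section $\cA$ and light of wave number $k$,
\be\label{main}
C_{ab,a'b'}=C^{(1)}_{ab,a'b'}
+\frac{\kappa_a\,\delta_{aa'}+\kappa_{b}\,\delta_{bb'}+O(1/x)}{k^2\cA}
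\qquad(\Jg>0).
\ee
Here $C^{(1)}$ is exponentially small and contains the result of Ref.~\cite{MGM}. The numbers $\kappa_a$, given by Eq.~\eqref{kappa}, do not depend on $x$. The second term therefore dominates in every sufficiently thick slab.

Like those of Ref.~\cite{MGM}, our results hold to leading order in the dilute limit. We combine two exact identities with the standard pairing rules, and estimate the omitted terms by power counting. We do not claim a convergence theorem for the expansion. The limit and the bounds that we then obtain from the transport equations are proven.

The paper is organized as follows. Section~\ref{sec:cov} derives the covariance of the transmission at any optical thickness. Section~\ref{sec:slab} treats the thick slab, bounds the plateau from below, and establishes Eq.~\eqref{main}. Section~\ref{sec:conc} summarizes the results.

\section{Speckle correlations from common scatterers}
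\label{sec:cov}

In this section we write the fluctuation of the transmission as a sum of contributions from single atoms. Its variance then reduces to a field moment at one point, which can be computed from disjoint paths. In this way the diagrams with common scatterers are summed without being listed.

\subsection{Light-scattering amplitudes}

Immobile atoms of density $n$ fill a slab $0<z<L$ of cross section $\cA\gg L^2$, with periodic transverse boundary conditions. Their positions $\bR=\{\br_i\}$ form a Poisson process with mean number $N=n\cA L$. A fixed atom number is treated below. The protocol is that of Refs.~\cite{Assaf,MGM}: two weak pulses see the same positions, and each finds all atoms in the isotropic ground state. Brackets denote the average over internal states, including the sum over final states. An overbar denotes the average over positions. If $T_{ab}$ is the internally averaged transmission probability from mode $a$ to mode $b$, then
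\be
C_{ab,a'b'}=\avg{\delta T_{ab}\,\delta T_{a'b'}}\big/\big(\avg T_{ab}\avg T_{a'b'}\big).
\ee
Two modes $a,a'$ are taken to be either identical or separated by an angle much larger than $1/kl$, and likewise $b,b'$.

An atom driven by a field $\mathbf E$ radiates the far field $f\Delta\,\sft\,\mathbf E\,e^{ikr}/r$ in the direction $\bs$. Here $\Delta=\one-\bs\bs$ is the transverse projector, $\sft=\hat{\mathbf d}\hat{\mathbf d}$ is the dyad of reduced dipole operators, and
\be
f=\frac{3i}{2k}\,e^{i\theta}\cos\theta,\qquad \tan\theta=\frac{2\delta}{\Gamma},
\ee
for detuning $\delta$ and linewidth $\Gamma$. For any $3\times3$ matrix $X$, the internal averages are \cite{MM,MGM}
\be\label{vertex}
\avgJ{\sft}=M\one,\qquad
\avgJ{\sft^\dagger X\,\sft}=M\Lambda(X),\qquad
M=\frac{2\Je+1}{3(2\Jg+1)}.
\ee
The map $\Lambda$ multiplies the irreducible part of $X$ of rank $p=0,1,2$ by
\be\label{lambda}
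\lambda_p=3(2\Je+1)\begin{Bmatrix}1&1&p\\ \Je&\Je&\Jg\end{Bmatrix}^2 .
\ee
It is self-adjoint and preserves both positivity and the identity. For $\Jg>0$ one has $M\le2/3$. With $c=1+i\tan\theta$, the cross section $\sigma$ obeys
\be\label{sigma}
\sigma=\frac{8\pi}{3}M|f|^2=\frac{6\pi M}{k^2}\cos^2\theta,
\qquad \frac{4\pi i}{k}Mf=-\sigma c .
\ee
We set $l=1/n\sigma$, $\tau=z/l$, and $x=L/l$. The dilute limit is $kl\to\infty$ at fixed $x$ and $\theta$.

Let $\alpha$ label the propagating plane waves, with directions $\bs_\alpha$ and signed cosines $\mu_\alpha=s_{\alpha z}$. For unit incident flux, the propagating field is
\be
\hE(\br)=\sum_\alpha\hE_\alpha(\br),\qquad
\hE_\alpha=|\mu_\alpha|^{-1/2}\,\ha_\alpha(z)\,e^{ik\bs_\alpha\cdot\br}.
\ee
The $\ha_\alpha$ are transverse vectors whose components act on the internal states. They are constant between the planes $z=z_i$. By the plane-wave expansion of the spherical wave, they change across such a plane, in the direction of propagation, by
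\be\label{jump}
\delta\ha_\alpha=\frac{2\pi if}{k\cA|\mu_\alpha|^{1/2}}\,
e^{-ik\bs_\alpha\cdot\br_i}\,\Delta_\alpha\,\hp_i ,
\ee
where $\hp_i$ is $\sft^i$ applied to the exciting field. In a wide slab, $\sum_\alpha|\mu_\alpha|^{-1}$ becomes $(k^2\cA/4\pi^2)\int\dd\bs$.

\subsection{Average intensity and correlon}

The ladder approximation gives the transport equation for the specific intensity $W(\tau,\bs)$, a transverse polarization matrix \cite{MM}:
\be\label{RTE}
\mu\,\partial_\tau W=-W+\frac{3}{8\pi}\Delta\,\Lambda(U)\,\Delta,
\qquad U=\int\dd\bs\,W .
\ee
Its unscattered part is $W^0=\mu_a^{-1}e^{-\tau/\mu_a}\beps_a\beps_a^\dagger\,\delta(\bs-\bs_a)$. When paired amplitudes belong to different pulses, each is averaged separately over the internal states \cite{MGM}. The resulting correlon $\Wc$ has the same unscattered part and obeys
\be\label{corr}
\mu\,\partial_\tau \Wc=-\Wc+\frac{3M}{8\pi}\Delta\,\Uc\Delta,
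\qquad \Uc=\int\dd\bs\,\Wc .
\ee

We also need the mean probability $\beps^\dagger\Phi(\tau,\bs)\beps$ that a photon at depth $\tau$, with direction $\bs$ and polarization $\beps$, is eventually detected. It solves the adjoint of Eq.~\eqref{RTE},
\be\label{adj}
\mu\,\partial_\tau\Phi=\Delta B\Delta,\qquad B=\Phi-K,\qquad
K=\Lambda(S),\qquad S=\frac{3}{8\pi}\int\dd\bs\,\Phi .
\ee
The detector fixes $\Phi$ for the outgoing directions on both faces. For the total transmission $T_a=\sum_bT_{ab}$, one has $\Phi=\Delta$ at $\tau=x$, $\mu>0$, and $\Phi=0$ at $\tau=0$, $\mu<0$. The rest of this section applies to any detector that varies smoothly with direction. The mean signal is $\phi_a=\beps_a^\dagger\Phi(0,\bs_a)\beps_a$.

\subsection{Flux balance}

For a single configuration, consider the weighted flux
\be
\mathcal F(z)=\sum_\alpha\operatorname{sgn}(\mu_\alpha)\,
\avgJ{\ha_\alpha^\dagger\,\Phi_\alpha\,\ha_\alpha}.
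\ee
The boundary conditions give $\mathcal F(L)-\mathcal F(0)=T_a-\phi_a$. Between atoms only $\Phi$ varies, according to Eq.~\eqref{adj}. We thus have the exact identity
\be\label{balance}
T_a-\phi_a=\sum_iJ_i+\frac1l\int_0^L\dd z\sum_\alpha
\avgJ{\hE_\alpha^\dagger B_\alpha\hE_\alpha},
\ee
where $J_i$ is the jump of $\mathcal F$ at atom $i$. Inserting Eq.~\eqref{jump} gives
\be\label{Ji}
J_i=\frac{4\pi}{k\cA}\re\big[if\avgJ{\hF^\dagger\hp_i}\big]
+\frac{8\pi|f|^2}{3\cA}\avgJ{\hp_i^\dagger S\,\hp_i},
\ee
with $\hF=\sum_\alpha\Phi_\alpha\hE_\alpha(\br_i)$ formed from the waves that approach the atom.

In a dilute cloud, these waves and the exciting field may be computed in the absence of atom $i$. They then do not act on its internal state, which can be averaged with Eq.~\eqref{vertex}. By Eq.~\eqref{sigma}, $J_i$ becomes $\Xi(\br_i;\bR\setminus\br_i)$, where
\be\label{Xi}
\Xi(\br;\bR)=\frac{\sigma}{\cA}\Big[\avgJ{\hE^\dagger K\hE}
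-\re\,c\avgJ{\hF^\dagger\hE}\Big]
=-\frac{\sigma}{\cA}\re\,c\avgJ{\hH^\dagger\hE},
\qquad \hH=\sum_\alpha B_\alpha\hE_\alpha .
\ee
The last equality uses $\re c=1$ and the reality of $\avgJ{\hE^\dagger K\hE}$.

Now integrate $\Xi$ over a transverse plane. Only modes with equal transverse momentum combine. Apart from oscillating products of counterpropagating modes, the last term of Eq.~\eqref{balance} is therefore $-n\int\dd^3r\,\Xi$. Hence
\be\label{Langevin}
\delta T_a=X[\Xi],\qquad
X[\Xi]:=\sum_i\Xi(\br_i;\bR\setminus\br_i)-n\int\dd^3r\,\Xi(\br;\bR),
\ee
up to terms estimated in Sec.~\ref{sec:errors}. That the flux redistributed by one scatterer acts as a Langevin force was pointed out qualitatively in Ref.~\cite{Agam}. Equation~\eqref{Langevin} gives this idea a form whose variance can be computed.

\subsection{Intensity correlations}

Let $D_\br G=G(\bR\cup\br)-G(\bR)$ be the effect of adding an atom at $\br$. Mecke's formula for a Poisson process \cite{Last} states that
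\be\label{Mecke}
\avg{X[\Xi]\,G}=n\int\dd^3r\,\avg{\Xi(\br)\,D_\br G}.
\ee
Let $\Xi'$ refer to the second pulse. The definition of $X$ gives $D_\br X[\Xi']=\Xi'(\br)+X[D_\br\Xi']$. Using Eq.~\eqref{Mecke} twice, we obtain a second exact identity, the Kabanov--Skorohod isometry \cite{Last}:
\be\label{iso}
\avg{X[\Xi]X[\Xi']}=n\int\dd^3r\,\avg{\Xi(\br)\Xi'(\br)}
+n^2\iint\dd^3r\,\dd^3r'\,\avg{D_{\br'}\Xi(\br)\,D_\br\Xi'(\br')}.
\ee
The last term requires propagation from $\br'$ to $\br$ and back. Such loops are negligible, as shown in Sec.~\ref{sec:errors}. In the first term, $\br$ is the position of the last atom that the two pulses share.

It remains to average four fields at one point. Here the pairing of disjoint paths is sufficient, because the corrections are of relative order $1/kl$ \cite{AM,Shapiro}. Put $Z=\avgJ{\hH^\dagger\hE}$.

\emph{Direct pairing.} Pairing the amplitudes within each pulse gives $\avg\Xi\;\avg{\Xi'}$, with $\avg\Xi=-(\sigma/\cA)\int\dd\bs\,\tr WB$. By first-order perturbation theory in Eq.~\eqref{RTE}, this is the change of $\avg T_a$ caused by an extra layer of optical thickness $\sigma/\cA$ at depth $\tau$. Since $\avg T_a$ depends only on the total optical thickness, $\avg\Xi=(\sigma/\cA)\,\partial_x\avg T_a$ at every depth.

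\emph{Exchange pairing.} Pairing amplitudes of different pulses requires $a=a'$ and produces correlons. Define
\be\label{Uj}
U_0=\int\dd\bs\,\Wc,\qquad U_1=\int\dd\bs\,\Wc B,\qquad
U_2=\int\dd\bs\,B\,\Wc B .
\ee
These are the Rayleigh-scattered parts of $\avg{\mathbf E\mathbf E^\dagger}$, $\avg{\mathbf E\mathbf H^\dagger}$, and $\avg{\mathbf H\mathbf H^\dagger}$. The exchange pairing contributes $\tr U_0U_2$ to $\avg{|Z|^2}$ and $\tr U_1^2$ to $\avg{Z^2}$. The term in which all four fields are unscattered belongs to both pairings and must be counted only once. With $c=e^{i\theta}/\cos\theta$, we find
\be\label{V}
\avg{\Xi^2}-\avg\Xi^{\,2}=\frac{\sigma^2\,\cV}{2\cA^2\cos^2\theta},\qquad
\cV=V[\Wc]-V[W^0],\qquad
V[\Wc]=\tr U_0U_2+\re\big(e^{2i\theta}\tr U_1^2\big).
\ee

We insert both pairings in Eq.~\eqref{iso} and use $n\,\dd^3r=(\cA/\sigma)\dd\tau$ and $x=N\sigma/\cA$. This gives the central formula of the paper,
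\be\label{cov}
\avg{\delta T_a\,\delta T_{a'}}
=\frac{x^2}{N}\,\partial_x\avg T_a\,\partial_x\avg T_{a'}
+\delta_{aa'}\,\frac{3\pi M}{k^2\cA}\int_0^x\dd\tau\,\cV(\tau).
\ee
The first term is the covariance caused by Poisson fluctuations of the atom number. By the law of total covariance, it is absent when that number is fixed. The second term is the long-range interference correlation. All scattering events before the last shared atom obey the Rayleigh constraint. The last shared atom and all later ones may make Raman transitions, which enter through $K$ and $\Phi$.

\subsection{Omitted terms}
\label{sec:errors}

Three kinds of terms were dropped. We compare each with the first term of Eq.~\eqref{iso}, which is of order $N\avg{\Xi^2}$.

\emph{(i) Loops.} Let $\brho=\br-\br'$, and let $\eta$ be $f$ times the propagator between these points. Its mean square is of order $\sigma/\rho^2$ for $\rho<l$ and at most of order $\sigma/l\rho$ beyond, with a cutoff at $\rho\sim L$. Thus $n\int\dd^3\rho\,\avg{|\eta|^2}=O(1)$ at fixed $x$. Any additional factor $\zeta=1/[k\min(\rho,l)]$ reduces this integral to $O(\ln kl/kl)$.

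Each factor of the loop term contains $\eta$ at least once. Terms with three or four factors $\eta$ are small because $|\eta|\lesssim\zeta$. So are the pairings of a scattered wave with $\eta$, or with a scattered wave at the other point, since these normalized correlators are $O(\zeta)$. With $E$ standing for a component of $\hE$ or $\hH$, two structures remain, together with their complex conjugates:
\be
\eta\,\eta\;E_a^*(\br)E_a(\br')E_{a'}^*(\br')E_{a'}(\br),\qquad
\eta\,\eta^*\,E_a^*(\br)E_a(\br')E_{a'}(\br')E_{a'}^*(\br).
\ee
In them the fields are either unscattered or paired at the same point. Their phases are $2k\rho-(\bk_a-\bk_{a'})\cdot\brho$ and $-(\bk_a+\bk_{a'})\cdot\brho$. Neither is stationary, because both pulses enter through the same face. The integrals are thus of order $n\sigma/k=1/kl$.

\emph{(ii) The local field.} In passing from Eq.~\eqref{Ji} to Eq.~\eqref{Xi} we neglected waves that return to the same atom, whose relative intensity is $O(1/kl)$. We also neglected evanescent modes. These, and the grazing modes with $|\mu|\lesssim(kl)^{-1/2}$, carry a vanishing fraction of the local intensity. The error $Y$ per atom therefore obeys $\avg{Y^2}\ll\avg{\Xi^2}$. Local intensities have correlations whose nonoscillating part decays as $(k\rho)^{-2}$ for $\rho<l$, with the usual tail $1/k^2l\rho$. The integral $n\int\dd^3\rho$ of these correlations is $O(1)$ at fixed $x$. The sum of the errors thus has variance $O(N\avg{Y^2})$, which is negligible.

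\emph{(iii) Counterpropagating modes.} Their products carry the factor $e^{\pm2ik\mu z}$. An integration by parts in $z$ turns them into boundary terms and jumps of the type \eqref{Ji}, multiplied by $1/2kl|\mu|$. This factor tends to zero for all but the grazing modes.

\subsection{Limiting cases}

Equation~\eqref{cov} can be checked in three ways.

First, let $\Jg=0$ and $x\gg1$. Then $M=1$, and in the bulk $\Wc=W\simeq u\Delta/8\pi$ with $u=3\avg T_a(x-\tau)$, while $B\Delta\simeq\mu\Delta/x$. Hence $U_0=u\one/3$, $U_1\simeq0$, and $\tr U_2=u/3x^2$. The relative variance is $\pi x/k^2\cA$. This is the known value $2/3g$ \cite{RMP}, since $g=2k^2\cA/3\pi x$ for two polarizations.

Second, for scalar waves far from resonance, $V$ reduces to $U_0U_2-U_1^2$. This is the quadratic form of the noise correlator of Ref.~\cite{Agam} for isotropic scattering.

Third, the dependence on $M$ and $\theta$ can be tested without Eq.~\eqref{Langevin}. In the exact Fock expansion of the variance \cite{LastPenrose}, pairs of atoms contribute $\frac12n^2\iint(\avg{D_\br D_{\br'}T_a})^2$. Take a thin slab at normal incidence, with an arbitrary smooth detector. For $k\rho\gg1$ and $\bs=\brho/\rho$, direct evaluation gives
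\be\label{pair}
D_\br D_{\br'}T_a\simeq-\frac{\sigma M}{\cA}\re\Big\{f\,
\frac{e^{ik\rho-i\bk_a\cdot\brho}}{\rho}\,
\beps_a^\dagger\big[c^*\Phi(\bs)+c\,\Phi(\bs_a)-2K\big]\Delta\beps_a\Big\}
+(\brho\to-\brho).
\ee
The first term in the bracket is the interference of the two single-scattering waves, evaluated by stationary phase. The other two are the interference of the double-scattering wave with the incident beam and with single scattering. The bracket equals $c^*B(\bs)+cB(\bs_a)$. Squaring and integrating reproduces the part of Eq.~\eqref{cov} that is linear in the singly scattered correlon, including its prefactor [see Eq.~\eqref{split}].

\section{Speckle correlations across a thick slab}
\label{sec:slab}

From now on $\Jg>0$. We first show that the interference term of Eq.~\eqref{cov} gives a relative variance with a finite limit as $x\to\infty$. We then bound this limit from below, and finally return to single outgoing modes.

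\subsection{Decay of the correlon}

For every $0<\gamma<\sqrt{1-M}$, the correlon obeys
\be\label{decay}
\Uc(\tau)\le\frac{1-\gamma^2}{1-\gamma^2-M}\,\frac{e^{-\gamma\tau}}{\mu_a}\,\one .
\ee
\textit{Proof:} The integral form of Eq.~\eqref{corr} is $\Uc=U^0+M\mathcal G[\Uc]$, with $U^0=\int\dd\bs\,W^0$ and
\be
\mathcal G[U](\tau)=\frac{3}{8\pi}\int\dd\bs\int_0^\infty\dd t\,e^{-t}\,
\Delta\,U(\tau-\mu t)\,\Delta ,
\ee
where $U=0$ outside the slab. The map $\mathcal G$ preserves positivity. Averaging over $\pm\bs$ replaces $(1-\gamma\mu)^{-1}$ by $(1-\gamma^2\mu^2)^{-1}$, so that $\mathcal G[e^{-\gamma\tau}\one]\le e^{-\gamma\tau}\one/(1-\gamma^2)$. Since $U^0\le e^{-\gamma\tau}\one/\mu_a$, the geometric series gives Eq.~\eqref{decay}. \hfill$\blacksquare$

At normal incidence, single scattering alone gives an outgoing correlon of order $e^{-x}$. The decay rate of the correlon thus lies between $\sqrt{1-M}$ and $1$. The larger rate $\sqrt{3(M^{-1}-1)}$ of Ref.~\cite{MGM} results from the diffusion approximation, which fails for decay lengths below $l$.

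\subsection{The plateau}

Let a tilde denote the solutions in the half space $\tau>0$. In particular, $\tilde\Phi$ is the Milne solution of Eq.~\eqref{adj}. It vanishes at $\tau=0$ for $\mu<0$ and differs from $(\tau+\mu)\Delta$ by a bounded function. We show that
\be\label{kappa}
\frac{3\pi M}{\phi_a^2}\int_0^x\dd\tau\,\cV=\kappa_a+O(1/x),\qquad
\kappa_a=\frac{3\pi M}{\tilde\phi_a^2}\int_0^\infty\dd\tau\,\tilde\cV<\infty .
\ee
\textit{Proof:} The map $\Lambda$ preserves positivity and the identity. Iteration of Eq.~\eqref{adj} therefore yields a maximum principle: boundary values between $c_1\Delta$ and $c_2\Delta$ give a solution between the same bounds. Moreover, $(\tau+\mu)\Delta$ is an exact solution, with $K=\tau\one$. For the total transmission, write
\be
(x+1)\Phi=(\tau+\mu)\Delta+\Psi,\qquad (x+1)K=\tau\one+Q .
\ee
The solution $\Psi$ has the boundary values $|\mu|\Delta$ at $\tau=0$ and $(1-\mu)\Delta$ at $\tau=x$. Hence
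\be\label{maxp}
0\le\Psi\le\Delta,\qquad 0\le Q\le\one,\qquad
\Phi\le\frac{\tau+2}{x+1}\,\Delta .
\ee
Consider the functions $\Psi$ for two thicknesses $x<x'$. Their difference has zero boundary value at $\tau=0$ and norm at most one at $\tau=x$. By the maximum principle it lies between $-\Phi$ and $\Phi$. Thus $\Psi$ converges to a limit $\tilde\Psi$, with error at most $(\tau+2)/(x+1)$. The same comparison shows that a bounded half-space solution is determined by its values at $\tau=0$.

It follows that $(x+1)B\Delta=\mu\Delta+\Psi-Q\Delta$ is uniformly bounded and tends to $\tilde B\Delta$ with error $O((\tau+2)/x)$. Likewise $(x+1)\phi_a=\tilde\phi_a+O(1/x)$, with $\tilde\phi_a\ge\mu_a$. The correlon differs from its half-space value only by paths that reach the depth $x$, whose total weight is exponentially small by Eq.~\eqref{decay}. Finally, $\cV$ is quadratic in $B\Delta$ and in $\Wc$, so that $(x+1)^2|\cV|\le\text{const}\times e^{-2\gamma\tau}$. Integration over $\tau$ gives Eq.~\eqref{kappa}. \hfill$\blacksquare$

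By Ohm's law, the first term of Eq.~\eqref{cov} adds a relative covariance $1/N=6\pi M\cos^2\theta/(k^2\cA x)$, which vanishes as $x\to\infty$. The relative variance of the total transmission therefore tends to $\kappa_a/k^2\cA$, whether or not the atom number is fixed.

The detuning enters $\kappa_a$ only through the factor $e^{2i\theta}$ in Eq.~\eqref{V}. For linear polarization all matrices are real, and the plateau is a constant plus a Lorentzian of the natural linewidth:
\be
\kappa_a(\delta)=\kappa_a(\infty)+\frac{\kappa_a(0)-\kappa_a(\infty)}{1+4\delta^2/\Gamma^2}.
\ee

\subsection{A lower bound}

The plateau does not vanish. At normal incidence, for every polarization and detuning,
\begin{align}
\kappa_a&\ge M^2/25 &&\text{for all transitions with }\Jg>0,\label{low1}\\
\kappa_a&\ge M^2\,(0.95\cos^2\theta+0.58\sin^2\theta) &&\text{if }\Je\le1/2 .\label{low2}
\end{align}
\textit{Proof:} We work in the half space and drop the tildes. In a first step, split $\Wc=W^0+\Wd$. Expanding Eq.~\eqref{V} gives
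\be\label{split}
\cV=e^{-\tau}\int\dd\bs\;\bv^\dagger\Wd\bv+V[\Wd],\qquad
\bv=\big[e^{-i\theta}B(\bs_a)+e^{i\theta}B(\bs)\big]\beps_a .
\ee
The term $V[\Wd]$ is nonnegative, being twice the variance of $\re(e^{i\theta}\mathbf H^\dagger\mathbf E)$ for Gaussian fields with angular spectrum $\Wd$. Each scattering order adds a positive matrix to $\Wd$, so that
\be
\Wd\ge\frac{3M}{8\pi}\,w\,\Delta\beps_a\beps_a^\dagger\Delta,\qquad
w=\begin{cases}(e^{-\tau}-e^{-\tau/\mu})/(1-\mu),&\mu>0,\\
e^{-\tau}/(1-\mu),&\mu<0.\end{cases}
\ee
With $m=|\mu|$, both cases give $\int_0^\infty\dd\tau\,e^{-\tau}w=1/[2(1+m)]$.

By axial symmetry, $K\beps_a=k_\perp(\tau)\beps_a$. Define
\be
P=\beps_a^\dagger\Delta\beps_a,\qquad
\beta(\tau,\bs)=\beps_a^\dagger\Phi\beps_a/P-k_\perp,\qquad
\beta_a=\beta(\tau,\bs_a).
\ee
Then
\be
|\beps_a^\dagger\Delta\bv|^2=P^2\big[(\beta_a+\beta)^2\cos^2\theta
+(\beta_a-\beta)^2\sin^2\theta\big].
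\ee
The azimuthal mean of $P$ is $(1+m^2)/2$, and that of $P^2$ is at least its square. Suppose that $|\beta_a+\beta|\ge y_+(m)\ge0$ for $\mu>0$, and $|\beta_a-\beta|\ge y_-(m)\ge0$ for $\mu<0$, at all depths. Keeping one hemisphere for each term, we obtain
\be\label{master}
\kappa_a\ge\frac{9\pi M^2}{32\,\phi_a^2}\int_0^1\dd m\,
\frac{(1+m^2)^2}{1+m}\big[y_+^2\cos^2\theta+y_-^2\sin^2\theta\big].
\ee

In a second step, we show that $Q\ge\frac38\one$. The bounded solution $\Psi-\frac38\Delta$ has the boundary value $(m-\frac38)\Delta$. Its unscattered part contributes to $S$ the matrix
\be
\frac38\int_0^1\dd m\,\big(m-\tfrac38\big)\,e^{-\tau/m}\,
\operatorname{diag}(1+m^2,\,1+m^2,\,2-2m^2).
\ee
Since $e^{-\tau/m}$ increases with $m$, replacing it by $e^{-8\tau/3}$ lowers the integrand. The remaining integrals are $\frac14$, $\frac14$, and $0$, so the matrix is nonnegative. All further iterations preserve positivity, which proves $Q\ge\frac38\one$. For $\mu>0$ it follows that
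\be
\Psi=\int_0^\infty\dd t\,e^{-t}\Delta\,Q(\tau+\mu t)\,\Delta\ge\tfrac38\Delta .
\ee

Together with Eq.~\eqref{maxp}, this gives $\beta_a+\beta\ge m-\frac14$ for $\mu>0$, $\beta_a-\beta\ge m+\frac38$ for $\mu<0$, and $\phi_a\le2$. We may take $y_\pm=\max(m-\frac14,0)$. Using $(1+m^2)^2/(1+m)\ge2m^2$ in Eq.~\eqref{master}, we find
\be
\kappa_a\ge\frac{9\pi M^2}{64}\int_{1/4}^1\dd m\,m^2\big(m-\tfrac14\big)^2>0.042\,M^2,
\ee
which proves Eq.~\eqref{low1}.

If $\Je\le1/2$, the triangle rule in Eq.~\eqref{lambda} gives $\lambda_2=0$. Then $K$ is a multiple of the identity, and Eq.~\eqref{adj} becomes the scalar Milne problem. Its solution is $K=[\tau+q(\tau)]\one$, where the Hopf function $q$ increases from $q(0)=1/\sqrt3$, and $\phi_a=2.9078/\sqrt3<1.679$ \cite{Hopf,Chandra}. Because $q$ increases, $\beta\ge m$ for $\mu>0$, while for $\mu<0$
\be
-\beta\ge m\,(1-e^{-\tau/m})+q(\tau)\,e^{-\tau/m}\ge m/2 .
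\ee
We may thus take $y_+^2=(1+m)^2$ and $y_-^2=1+m$. The two integrals in Eq.~\eqref{master} are $91/30$ and $28/15$, and Eq.~\eqref{low2} follows. \hfill$\blacksquare$

\subsection{Correlations of single modes}

To obtain Eq.~\eqref{main}, cut the slab at its midplane. The configurations $\bR_1$ and $\bR_2$ of the two halves are independent. Let $t_1$ be the average of $\delta T_{ab}$ over $\bR_2$, let $t_2$ be its average over $\bR_1$, and write
\be
\delta T_{ab}=t_1+t_2+t_{12}.
\ee
Terms with different indices are exactly uncorrelated, also for different pulses \cite{Hoeffding}. The covariance is thus a sum of three parts.

For $t_1$ we use Eq.~\eqref{Langevin}, with $\Phi$ describing the detector of mode $b$. By Eq.~\eqref{Mecke}, the terms located in the second half vanish upon averaging over $\bR_2$. In the first half, the unscattered part of $\Phi$ is exponentially small, so $\Phi$ is smooth in direction, as Sec.~\ref{sec:cov} requires. Away from the faces, all transport modes other than $\Delta$ and $(\tau+\mu)\Delta$ are damped \cite{MM}. The boundary condition at $\tau=0$ then makes $\Phi$ a multiple of the Milne solution, $\Phi\simeq\avg T_{ab}\,\tilde\Phi/\tilde\phi_a$. The average over $\bR_2$ affects the exchange pairing only through Rayleigh paths that reach the midplane, and these are exponentially rare. Hence
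\be
\frac{\avg{t_1t_1'}}{\avg T_{ab}\avg T_{a'b'}}
=\frac{\kappa_a\,\delta_{aa'}}{k^2\cA}+O(1/N).
\ee

The isotropic state is invariant under time reversal, so $T_{ab}$ obeys reciprocity in every configuration. The same result therefore holds for $t_2$, with $\kappa_b\,\delta_{bb'}$. Here $\kappa_b$ is given by Eq.~\eqref{kappa} for the time-reversed mode $b$, incident on the exit face.

Finally, every diagram for $\avg{t_{12}t_{12}'}$ contains shared atoms in both halves. There are three possibilities. If they form one stretch of exchanged pairing attached to the incoming or outgoing modes, this stretch crosses at least half of the slab. It is exponentially small by Eq.~\eqref{decay}, and we collect all such terms in $C^{(1)}$. If they form one stretch with both ends inside the sample, the diagram contains a loop and is of higher order in $1/kl$. If they form separate stretches, each costs a factor $1/k^2\cA$, and the diagram is of order $(k^2\cA)^{-2}$. Dropping the last two classes gives Eq.~\eqref{main}.

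In particular, $C_{ab,ab}$ tends to $(\kappa_a+\kappa_b)/k^2\cA$. Since the correlon decays at a rate of order one, this plateau overtakes the short-range term at an optical thickness of order $\ln(k^2\cA)$.

\section{Summary and outlook}
\label{sec:conc}

We have computed the speckle correlations due to common scatterers in a dilute slab of Zeeman-degenerate atoms. Equation~\eqref{cov} gives the covariance of the transmission at any optical thickness and detuning, including polarization and the skin layers. It answers the question raised in Ref.~\cite{MGM}: which-path information does not suppress the long-range correlations exponentially. It only replaces their linear growth with the thickness by the plateau of Eq.~\eqref{main}.

The reason is that coherence need not extend across the sample. The incident beam creates a speckle pattern within the first few mean free paths, and this pattern determines how much light enters the cloud. Diffusion then carries the fluctuation to the detector, regardless of later Raman transitions. By reciprocity the exit face acts in the same way.

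We have reduced $\kappa_a$ to two linear half-space problems and bounded it from below, but have not evaluated it in closed form. Corrections of higher order in $1/kl$, and the effects of atomic motion and optical pumping, remain to be studied.

\end{document}
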